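\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\Var}{{\mathcal V}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\MS}{SS}

\begin{document}

\title{Real points from a critical point homotopy:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A theorem of Hauenstein states that the endpoints of a critical point homotopy
meet every connected component of a real algebraic set that lies in a given union of complex
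components of the expected dimension. We show that this is false for systems of equations,
even with generic parameters. We give a short elementary proof of the theorem as stated for
one equation, and for systems under one added hypothesis. The case of one equation suffices
to compute a point on each connected component of any real algebraic set. A separate,
nonelementary argument proves the theorem for complete intersections with generic parameters.
\end{abstract}

\section{Introduction}

Finding a point on each connected component of a real algebraic set is a basic task in
computational real algebraic geometry. Seidenberg \cite{Seidenberg} located real points by
means of the critical points of the distance from a fixed point. On a singular set there may be
infinitely many of these. For one equation $f=0$, Rouillier, Roy, and Safey El Din \cite{RRS}
therefore compute the critical points on $f=\epsilon$, with $\epsilon$ infinitesimal, and take
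their limits. Hauenstein \cite{H} turned this into a numerical homotopy and extended it to
systems by deforming $f=0$ to $f=t\gamma z$. His main result, \cite[Theorem~5]{H}, says that the
endpoints meet the real connected components of interest. Its proof uses fields of Puiseux
series and refers the key step to the proof of \cite[Lemma~3.7]{RRS}.

That theorem cannot be proved at full strength, because it is false. We establish the following
instead.
\begin{itemize}
\item It holds as stated for one equation. For a system, it holds for each component that has a
nearest point which real points of the deformed sets approach (Theorem~\ref{thm:Main}). The proof
uses a minimization on a compact set, the implicit function theorem, and the open mapping
theorem. It needs no infinitesimals and drops one of the four original hypotheses.
\item It fails for a circle in $\bR^4$ with special parameters (Section~\ref{Ex:Circle}), and for
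a system in five variables with almost all parameters (Section~\ref{Ex:Generic}). Both examples can be
checked by hand.
\item It holds for generic parameters if no complex component has excess dimension
(Proposition~\ref{prop:CI}). This supplement relies on perverse sheaves. We do not claim that
its proof is simple, and nothing else depends on it.
\end{itemize}

The ingredients of the short proof are known. The quadratic penalty goes back to Courant
\cite{Courant}, and McShane \cite{McShane} used it to derive the Fritz John conditions. Wu, Chen,
and Reid \cite{WCR} (see also \cite{WC}) use it to approximate points on real components by
solving a different polynomial system. The set $L$ below is a version with parameters of the
Euclidean distance correspondence of \cite{DHOST}, and the count in Lemma~\ref{lemma:Fiber} is the
one behind coefficient-parameter continuation \cite{MS}.

Among related results on limits, Safey El Din \cite{Safey} computes limits of critical points on
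hypersurfaces without infinitesimal arithmetic. Harris, Hauenstein, and Szanto \cite{HHS} use
Puiseux series to pass from a real infinitesimal deformation to a complex one, and Basu and
Mohammad-Nezhad \cite{BM} study the convergence of critical points on perturbed real algebraic sets.
Our use of characteristic cycles to locate limits of critical points follows Maxim, Rodriguez, and
Wang \cite{MRW}.

Two short subsections of background come next. Section~\ref{Sec:Real} contains the positive
results, and Section~\ref{Sec:Examples} contains the counterexamples.

\subsection{Algebraic and semi-algebraic sets}

For a polynomial system $f:\bC^N\to\bC^n$, we write $\Var(f)$ for its zero set,
$\Var_\bR(f)=\Var(f)\cap\bR^N$, and $Jf$ for its $n\times N$ Jacobian matrix. The product
$u\cdot v=\sum u_iv_i$ is bilinear, and $\|\cdot\|$ is the Euclidean norm. Topological terms refer
to the Euclidean topology unless we say otherwise. The main proof uses four textbook facts; see
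\cite{Mumford} for the first two, \cite{GR} for the third, and \cite{BCR} for the fourth.
\begin{enumerate}
\item[(A1)] If $\phi$ is a polynomial map on an irreducible algebraic set $Y$, every component of a
fiber has dimension at least $\dim Y-\dim\overline{\phi(Y)}$, with equality over a generic point of
$\overline{\phi(Y)}$. For $Y=\bC^N$, the dimension of $\overline{\phi(Y)}$ is the maximal rank of $J\phi$.
\item[(A2)] The closure of a constructible set, such as the image of a polynomial map, is algebraic.
\item[(A3)] A nonconstant polynomial function on an irreducible complex algebraic set is an open map to $\bC$.
\item[(A4)] A semi-algebraic set has finitely many connected components, each semi-algebraic. A
semi-algebraic function $(0,1]\to\bR$ has a limit in $[-\infty,\infty]$ at $0$.
\end{enumerate}
To verify hypotheses in the algorithm and the examples, we also use the following \cite{Mumford,SW}.
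\begin{enumerate}
\item[(A5)] The critical values of a polynomial map lie in a proper algebraic subset of the target. A
polynomial map $\bC^m\to\bC^m$ whose Jacobian determinant is not identically zero is a finite
unramified covering over a nonempty Zariski open set. An isolated solution of a square polynomial
system persists under small changes of the coefficients.
\end{enumerate}

\subsection{Trackable paths}\label{Sec:Paths}

Let $H(\cdot,t)$ be a square polynomial system depending polynomially on $t$. A solution at $t=1$ is
{\em trackable} if it is the value at $1$ of a smooth path $\xi$ on $(0,1]$ such that each $\xi(t)$ is a
nonsingular solution of $H(\cdot,t)=0$.

Consider the semi-algebraic set of all pairs consisting of a $t\in(0,1]$ and a nonsingular solution
at $t$. The graph of $\xi$ is connected and closed in this set, and it is open by the implicit
function theorem. Hence it is a connected component. It follows that paths with distinct start
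points never meet. By (A4), it also follows that a coordinate of $\xi(t)$ which converges along
one sequence $t_k\to0^+$ converges as $t\to0^+$.

\section{Real endpoints of the homotopy}\label{Sec:Real}

We work in the setting of \cite{H}, where the set $V$ is supplied by a witness set.

\begin{assumption}\label{assume:Basic}
The integers $N>d>0$ are given, $n=N-d$, the polynomial system $f:\bC^N\to\bC^n$ has real
coefficients, and $V$ is a nonempty union of $d$-dimensional irreducible components of $\Var(f)$.
\end{assumption}

For parameters $(w,y,\alpha)\in\bC^n\times\bC^N\times\bC^{n+1}$ and unknowns $x\in\bC^N$ and
$\lambda=(\lambda_0,\dots,\lambda_n)$, let
$$G(x,\lambda;w,y,\alpha)=\left[\begin{array}{c} f(x)-w\\
\lambda_0(x-y)+\lambda_1\nabla f_1(x)^T+\cdots+\lambda_n\nabla f_n(x)^T\\
\alpha\cdot\lambda-1\end{array}\right].$$
Given $z\in\bR^n$, $\gamma\in\bC$, $y\in\bR^N\setminus\Var_\bR(f)$, and $\alpha\in\bC^{n+1}$,
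Hauenstein's homotopy is
$$H(x,\lambda,t)=G(x,\lambda;t\gamma z,y,\alpha).$$
Writing $\pi(x,\lambda)=x$, his hypotheses are as follows.
\begin{enumerate}
\item[(H1)] The set $S$ of solutions of $H(x,\lambda,1)=0$ is finite, and all of them are nonsingular.
\item[(H2)] For no complex $(w,y,\alpha)$ does $G=0$ have more than $|S|$ isolated solutions.
\item[(H3)] The points of $S$ are trackable. We call their paths $\xi_1,\dots,\xi_{|S|}$.
\item[(H4)] The set $E_1$ of finite limits of the paths $\pi(\xi_j(t))$ as $t\to0^+$ equals $\pi(E)$,
where $E$ is the set of finite limits of the paths $\xi_j(t)$.
\end{enumerate}
Theorem~5 of \cite{H} asserts that Assumption~\ref{assume:Basic} and (H1)--(H4) imply
\begin{equation}\label{eq:Claim}
E_1\cap C\neq\emptyset\quad\hbox{for each connected component $C$ of $\Var_\bR(f)$ with $C\subset V$.}
\end{equation}

We study $G$ through the map $\Phi:\bC^N\times\bC^n\to\bC^n\times\bC^N$ given by
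$$\Phi(x,\mu)=\bigl(f(x),\;x+Jf(x)^T\mu\bigr).$$
Where $\lambda_0\neq0$, substitute $\lambda=\lambda_0(1,\mu)$ and divide the middle block of $G$ by
$\lambda_0$. The system $G=0$ becomes
\begin{equation}\label{eq:Chart}
\Phi(x,\mu)=(w,y),\qquad \lambda_0\,\bigl(\alpha\cdot(1,\mu)\bigr)=1.
\end{equation}
Its solutions thus correspond to the points of $\Phi^{-1}(w,y)$ with $\alpha\cdot(1,\mu)\neq0$, and
they are nonsingular exactly where $J\Phi$ is invertible.

\begin{lemma}\label{lemma:Dense}
Under Assumption~\ref{assume:Basic}, $J\Phi$ is invertible on a dense set.
\end{lemma}
\begin{proof}
Since $\Var(f)$ has a component of dimension $N-n$, (A1) shows that some $n\times n$ minor of $Jf$ is
a nonzero polynomial. So $Jf(x)$ has rank $n$ at some real $x$, and there
$\det J\Phi(x,0)=\pm\det\bigl(Jf(x)Jf(x)^T\bigr)\neq0$. Hence $\det J\Phi$ is a nonzero polynomial.
\end{proof}

The added hypothesis is expressed in the following terms.

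\begin{definition}
A point $p\in\Var_\bR(f)$ is {\em accessible} if there are real points $p_k\to p$ and nonzero real
numbers $s_k\to0$ with $f(p_k)=s_kz$.
\end{definition}

If $z=0$, every point is accessible: take $p_k=p$. The same is true if $n=1$ and $z\neq0$: take real
points $p_k\to p$ with $f(p_k)\neq0$ and put $s_k=f(p_k)/z$.

\begin{theorem}\label{thm:Main}
Suppose that Assumption~\ref{assume:Basic} and {\rm(H1)--(H3)} hold. Let $C$ be a connected component
of $\Var_\bR(f)$ and let $K$ be the set of points of $C$ nearest to $y$. If some point of $K$ is
accessible, then $E_1$ contains a point of $K$. In particular, \eqref{eq:Claim} holds whenever $n=1$.
\end{theorem}

Let $L\subset\bC^N\times\bC^n\times\bC^N$ be the closure of the set of all points $(x,\Phi(x,\mu))$.
It is algebraic by (A2). We first show that the paths account for every point of $L$ above the
parameters of the homotopy.

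\begin{lemma}\label{lemma:Fiber}
Suppose that Assumption~\ref{assume:Basic} and {\rm(H1)--(H3)} hold. If $0<t\leq1$ and
$(x,t\gamma z,y)\in L$, then $x=\pi(\xi_j(t))$ for some $j$.
\end{lemma}
\begin{proof}
The $|S|$ points $\xi_j(t)$ are distinct nonsingular solutions of $G=0$ for the parameters
$(t\gamma z,y,\alpha)$. By the implicit function theorem they extend continuously to $|S|$ distinct
nonsingular solutions for all nearby parameters. By (H2), those parameters admit no other isolated
solution.

Arbitrarily near $(x,t\gamma z,y)$ there is a point $(x',w',y')$ with $(w',y')=\Phi(x',\mu')$. By
Lemma~\ref{lemma:Dense} we may take $J\Phi(x',\mu')$ invertible. Choose $\alpha'$ arbitrarily near
$\alpha$ with $\alpha'\cdot(1,\mu')\neq0$. By \eqref{eq:Chart}, $x'$ is the projection of a nonsingular
solution for $(w',y',\alpha')$, which must be one of the $|S|$ extensions. So $x$ is arbitrarily near
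the finite set of points $\pi(\xi_j(t))$, and therefore belongs to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
If $\gamma=0$, replacing $(z,\gamma)$ by $(0,1)$ leaves $H$ unchanged and makes every point accessible.
So assume $\gamma\neq0$. The set $K$ is compact, and $\Var_\bR(f)\setminus C$ is closed by (A4). Hence $K$
has a compact neighborhood $U\subset\bR^N$ with $U\cap\Var_\bR(f)\subset C$. Let $p\in K$ be accessible by
means of points $p_k\in U$ and numbers $s_k$.

For each positive integer $m$, let $u_{k,m}$ minimize
$$\|x-y\|^2+m\,\|f(x)-s_kz\|^2$$
over $U$. The minimum is at most $\|p_k-y\|^2$. So an accumulation point $u_k$ of $u_{k,m}$ as $m\to\infty$
satisfies $f(u_k)=s_kz$ and $\|u_k-y\|\leq\|p_k-y\|$. Pass to a subsequence with $u_k\to u$. Then
$u\in U\cap\Var_\bR(f)\subset C$ and $\|u-y\|\leq\|p-y\|$, so $u\in K$.

For large $k$, therefore, $u_k$ and all $u_{k,m}$ sufficiently close to it are interior to $U$. At such a
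minimizer $x=u_{k,m}$ the gradient vanishes, which says
$$y=x+Jf(x)^T\mu\quad\hbox{with}\quad\mu=m\bigl(f(x)-s_kz\bigr).$$
Thus $(u_{k,m},f(u_{k,m}),y)\in L$. As $L$ is closed, $(u_k,s_k)$ lies in the algebraic set
$$\Gamma=\{(x,s)\in\bC^N\times\bC~|~(x,sz,y)\in L\}.$$
Some irreducible component $Y$ of $\Gamma$ contains infinitely many of the $(u_k,s_k)$. It then contains
$(u,0)$, and the coordinate $s$ is nonconstant on $Y$.

By (A3), $s$ maps each neighborhood of $(u,0)$ in $Y$ onto a neighborhood of $0$ in $\bC$. So there are
points $(v_k,t_k\gamma)\in Y$ with $v_k\to u$ and $t_k\to0^+$. By Lemma~\ref{lemma:Fiber}, there is a $j$
such that $v_k=\pi(\xi_j(t_k))$ for infinitely many $k$. By Section~\ref{Sec:Paths}, $\pi(\xi_j(t))\to u$.
Hence $u\in E_1$.
\end{proof}

For systems, a rank condition guarantees accessibility.

\begin{corollary}\label{cor:Rank}
Suppose that Assumption~\ref{assume:Basic} and {\rm(H1)--(H3)} hold. Then $E_1$ meets each connected
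component $C\subset V$ of $\Var_\bR(f)$ in which the points $p$ with $\rank\,[\,Jf(p)~~z\,]=n$ are dense.
\end{corollary}
\begin{proof}
The accessible points form a closed set, so it suffices to show that such a $p$ is accessible. Near
$(p,0)$, the complex solutions $(x,s)$ of $f(x)=sz$ form a manifold of dimension $d+1$. The implicit
function theorem parametrizes it holomorphically, with real parameters giving real points. If $p$ were not
accessible, $s$ would vanish for all small real parameters, and hence identically. Then $\Var(f)$ would be a
manifold of dimension $d+1$ near $p$, although $p$ lies on a $d$-dimensional component.
\end{proof}

\subsection{An algorithm}

Random choices satisfy the hypotheses on the homotopy.

\begin{lemma}\label{lemma:Generic}
Under Assumption~\ref{assume:Basic}, the maximum number of isolated solutions of $G=0$ is the number $D$ of
points in a generic fiber of $\Phi$. Moreover, {\rm(H1)--(H4)} hold for almost all
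$(z,\gamma,y,\alpha)\in\bR^n\times\bC\times\bR^N\times\bC^{n+1}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:Dense} and (A5), there is a nonempty Zariski open set $\Omega$ of pairs $(w,y)$ over
which $\Phi$ is an unramified covering with $D$ sheets and on which $w$ is a regular value of $f$. Over
$\Omega$, every solution of $G=0$ has $\lambda_0\neq0$. By \eqref{eq:Chart} there are at most $D$ solutions,
all nonsingular, and exactly $D$ for generic $\alpha$. Since isolated solutions persist and $\Omega$ is dense,
$D$ is the maximum.

Almost every real $(z,y)$ lies in $\Omega$ and has $f(y)\neq0$. Then $(sz,y)\in\Omega$ for all but finitely
many $s\in\bC$. So, for almost every $\gamma$, the segment $(t\gamma z,y)$, $0<t\leq1$, stays in $\Omega$. It
lifts to $D$ smooth semi-algebraic paths $(x_j(t),\mu_j(t))$. By (A4), the arcs $[1:\mu_j(t)]$ in $\bP^n$
extend continuously to $t=0$. The $\alpha$ for which the hyperplane $\alpha\cdot\lambda=0$ meets one of these
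closed arcs form a semi-algebraic set of real dimension at most $2n+1$. For every other $\alpha$, (H1)--(H3)
hold and $\lambda$ converges along each path, which gives (H4).
\end{proof}

As noted in \cite[\S2]{H}, any real system can be replaced by its sum of squares. With this reduction made
compulsory, Theorem~\ref{thm:Main} for $n=1$ and Lemma~\ref{lemma:Generic} show that Hauenstein's procedure is
correct with probability one.

\begin{description}
\item[Input] Nonconstant real polynomials $f_1,\dots,f_r$ in $N\geq2$ variables, and a witness set for a
pure-dimensional union $V$ of components of $\Var(f)$.
\item[Output] A finite subset of $V\cap\bR^N$ that meets every connected component of $\Var_\bR(f)$ lying in $V$.
\item[Begin]\
\begin{enumerate}
\item Form $H$ for the single polynomial $f_1^2+\cdots+f_r^2$, with random $z,\gamma,y,\alpha$.
\item Solve $H(x,\lambda,1)=0$ and follow the solutions to $t=0$ to obtain $E_1$.
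\end{enumerate}
\item[Return] $E_1\cap V\cap\bR^N$.
\end{description}

\subsection{Complete intersections}

If the parameters are generic and no component of excess dimension is involved, accessibility is not needed.

\begin{proposition}\label{prop:CI}
Under Assumption~\ref{assume:Basic}, let $z\in\bR^n$ be such that $sz$ is a regular value of $f$ for all but
finitely many $s\in\bC$, as holds for generic $z$. There is a proper algebraic subset $\Delta\subset\bC^N$ with
the following property. If $y\notin\Delta$, $\gamma\neq0$, and {\rm(H1)--(H3)} hold, then $E_1$ contains every
local minimizer $p$ of $\|x-y\|$ on $\Var_\bR(f)$ at which $\Var(f)$ has dimension $d$. In particular,
\eqref{eq:Claim} then holds if $\dim\Var(f)=d$.
\end{proposition}

The proof quotes four substantial results. Here $\psi$ and $\varphi$ denote nearby and vanishing cycles, and
$\MS$ denotes the microsupport of a complex constructible sheaf complex.
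\begin{enumerate}
\item[(P1)] If $X$ is a local complete intersection of pure dimension $m$, then $\bC_X[m]$ is perverse. The
functors $\psi[-1]$ and $\varphi[-1]$ preserve perversity \cite[Theorems~5.1.20 and~5.2.21]{Dimca}.
\item[(P2)] The characteristic cycle is additive in distinguished triangles. For a perverse sheaf it is
effective, and its support is the microsupport \cite[\S\S4.3 and~5.2]{Dimca}.
\item[(P3)] Let $X$ be a pure-dimensional analytic germ in $\bC^N\times\bC$. Suppose that, off $\{s=0\}$, it is
smooth and the last coordinate $s$ is a submersion on it. Then the characteristic cycle of $\psi_s\bC_X$ is
supported on limits, as $s\to0$, of conormal vectors to the fibers $X_s\subset\bC^N$, $s\neq0$
\cite[Theorem~5.5]{Ginsburg}.
\item[(P4)] If $h$ is holomorphic, $h(p)=0$, and $(p,dh_p)\notin\MS(F)$, then the stalk of $\varphi_hF$ at $p$ is
zero \cite[\S8.6]{KS}.
\end{enumerate}

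\begin{proof}[Proof of Proposition~\ref{prop:CI}]
Consider the points $(x,s,x+Jf(x)^T\mu)$ such that $s\neq0$ and $f(x)=sz$ is a regular value. They form a bundle
with fiber $\bC^n$ over a manifold of dimension $d+1$. So their closure $Z$ is algebraic of pure dimension $N+1$,
and $Z_0=Z\cap\{s=0\}$ has dimension at most $N$. By (A1), we can choose $\Delta$ so that the projection of $Z_0$
to the last factor has finite fibers outside $\Delta$.

It suffices to show that $(p,0,y)\in Z$. Indeed, by (A1) the fiber of $Z$ over $y$ then has a positive-dimensional
irreducible component $Y$ through $(p,0)$. This $Y$ lies in $\Gamma$, and $s$ is nonconstant on it because
$y\notin\Delta$. The last paragraph of the proof of Theorem~\ref{thm:Main} now gives $p\in E_1$.

Let $X=\{(x,s)~|~f(x)=sz\}$. It is cut out by $n$ equations, and its slice $X_0=\Var(f)$ has dimension $d$ at $p$.
Hence, near $(p,0)$, the sets $X$ and $X_0$ are complete intersections of dimensions $d+1$ and $d$. By (P1), the
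distinguished triangle
$$\bC_{X_0}[d]\longrightarrow\psi_s\bC_X[d]\longrightarrow\varphi_s\bC_X[d]\stackrel{+1}{\longrightarrow}$$
consists of perverse sheaves. By (P2) and (P3), every point of $\MS(\bC_{X_0})$ is a limit of conormal vectors
$(x,Jf(x)^T\mu)$ to the nearby fibers.

Suppose that $(p,0,y)\notin Z$. Then $(p,y-p)\notin\MS(\bC_{X_0})$. Apply (P4) to
$$h(x)=\tfrac12\bigl(\|p-y\|^2-(x-y)\cdot(x-y)\bigr).$$
It shows that, for $0<\eta\ll\delta\ll1$, the Milnor fiber
$$M=\{x\in\Var(f)~|~\|x-p\|\leq\delta,\ h(x)=\eta\}$$
has the cohomology of a point. The set $M$ is compact, semi-algebraic, and stable under complex conjugation. By the
Lefschetz fixed point theorem it contains a real point. That point is closer to $y$ than $p$ is, which contradicts
local minimality.
\end{proof}

\section{Examples}\label{Sec:Examples}

In both examples, Assumption~\ref{assume:Basic} and (H1)--(H4) hold while \eqref{eq:Claim} fails. They also show that
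neither the condition on $y$ nor the condition on the dimension can be removed from Proposition~\ref{prop:CI}.

\subsection{A circle}\label{Ex:Circle}

Take $N=4$ and $d=1$. Write $x=(u,v)$ with $u,v\in\bC^2$, and let
$$f(u,v)=\bigl(v_1^2,\;v_2^2,\;(u-v)\cdot(u-v)-1\bigr).$$
Then $V=\Var(f)=\{v=0,\ u\cdot u=1\}$ is an irreducible curve, and $\Var_\bR(f)$ is a circle.

Write $y=(y',y'')$. Suppose that $w_1w_2(1+w_3)\neq0$ and that $(v-y')\cdot(v-y')\neq0$ for the four vectors
$v=(\pm\sqrt{w_1},\pm\sqrt{w_2})$. Then $Jf$ has rank $3$ on $f^{-1}(w)$, so every solution of $G=0$ has
$\lambda_0\neq0$. The equation $\Phi(x,\mu)=(w,y)$ consists of $f(x)=w$ and
$$(1+2\mu_3)(u-v)=y'-v,\qquad (1+2\mu_j)v_j-2\mu_3(u_j-v_j)=y''_j\quad(j=1,2).$$
For each of the four $v$, this gives
$$u=v\pm\sqrt{\frac{1+w_3}{(v-y')\cdot(v-y')}}\;(v-y'),$$
and $\mu$ is then determined. So the fiber has exactly eight points. They depend locally holomorphically on $(w,y)$,
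and hence $J\Phi$ is invertible at each of them. By Lemma~\ref{lemma:Generic}, the maximum number of isolated solutions
of $G=0$ is eight.

Now choose
$$z=(2,-1,1),\qquad\gamma=1,\qquad y=0,\qquad\alpha=(1,1,0,0).$$
The conditions above hold at $w=tz$ for all $t\in(0,1]$, since $v\cdot v=t$. With $e=(\pm\sqrt2,\pm i)$,
$\rho=\pm\sqrt{1+t}$, and $r=\sqrt t/\rho$, the eight solutions of $H=0$ are
$$u=(\sqrt t+\rho)\,e,\qquad v=\sqrt t\,e,\qquad\lambda=(-2r,\;1+2r,\;1+2r,\;r+r^2).$$
They are nonsingular, smooth in $t\in(0,1]$, and convergent as $t\to0^+$. Thus (H1)--(H4) hold. However,
$$E_1=\{(\pm\sqrt2,\pm i,0,0)\}$$
contains no real point.

\subsection{An example with generic parameters}\label{Ex:Generic}

Take $N=5$ and $d=2$. Put $a=x_1^2+x_2^2+x_3^2+x_4^2$ and
$$f(x)=\bigl(x_3a^3,\;a^2+x_5^2,\;ax_2-x_1x_5\bigr).$$
Separating the cases $a=0$ and $a\neq0$ shows that $\Var(f)$ is the union of the threefold $\{a=x_5=0\}$ and the two
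irreducible surfaces
$$V_\pm=\{x_3=0,\ x_2=\pm ix_1,\ x_5=\pm ix_4^2\}.$$
On $V_\pm$ we have $a=x_4^2$, so neither surface lies in the threefold. Thus $V=V_+\cup V_-$ satisfies
Assumption~\ref{assume:Basic}. The second equation shows that $\Var_\bR(f)=\{0\}$, which is contained in $V$.

By Lemma~\ref{lemma:Generic}, almost every $(z,\gamma,y,\alpha)$ satisfies (H1)--(H4) together with $\gamma z_1\neq0$
and $(y_1,y_2)\neq(0,0)$. We show that $0\notin E_1$ for every such choice.

Suppose that $x\to0$ along a path. Since $f_1=t\gamma z_1\neq0$, we have $a\neq0$. Along the path, $f_2$ and $f_3$ are
constant multiples of $f_1=x_3a^3$, so $f_2/a^3\to0$ and $f_3/a^3\to0$. Put $c=x_5/a$ and $\kappa=2(x_1+cx_2)/a$. Then
$$1+c^2=\frac{f_2}{a^2}\to0\qquad\hbox{and}\qquad\kappa=\frac{2x_1f_2}{a^3}+\frac{2cf_3}{a^2}\to0.$$
In particular, $c$ tends to some $c_0\in\{i,-i\}$. Direct differentiation gives the following table.
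$$\begin{array}{l|l}
\quad v & \quad Jf(x)\,v\\ \hline
(1,\;c,\;0,\;0,\;\kappa x_5) & (3\kappa f_1,\;2\kappa f_2,\;\kappa f_3)\\
(x_1,\;x_2,\;x_3,\;x_4,\;2x_5) & (7f_1,\;4f_2,\;3f_3)\\
(0,\;0,\;0,\;0,\;a^2) & (0,\;2ca^3,\;-x_1a^2)\\
(0,\;a,\;0,\;0,\;2x_2x_5) & (6x_2f_1,\;4x_2f_2,\;2x_2f_3+a^2)
\end{array}$$
For each of these four vectors, the middle block of $H=0$ yields
$$\lambda_0\,(x-y)\cdot v+(\lambda_1,\lambda_2,\lambda_3)\cdot Jf(x)v=0.$$
Regard these as four linear equations in $(\lambda_0,\;f_1\lambda_1,\;a^3\lambda_2,\;a^2\lambda_3)$. Their coefficient
matrix tends to
$$\diag(-y_1-c_0y_2,\;7,\;2c_0,\;1),$$
which is invertible because $(y_1,y_2)$ is real and nonzero. Hence $\lambda=0$ for small $t$, contradicting
$\alpha\cdot\lambda=1$. So no path reaches the only real point of $\Var(f)$.

\section{Conclusion}

The examples locate the gap in \cite[Lemma~6]{H}. Its second item claims that the real points in the limit of the
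complex sets $f=\epsilon z$ are limits of real solutions of $f_i=\pm\epsilon z_i$. This is justified there for one
polynomial and then applied to several. It fails in Section~\ref{Ex:Generic}, where $|f_1|\leq|x_3|\,a\,f_2$ on $\bR^5$
excludes such solutions near the origin. In Section~\ref{Ex:Circle} such solutions exist, but only with mixed signs. They
do not lie over the line spanned by $z$, and the third item of the lemma fails.

Neither difficulty arises for one equation, and accessibility excludes both for systems. Under that hypothesis, a short
elementary argument proves the theorem. When Corollary~\ref{cor:Rank} or Proposition~\ref{prop:CI} applies, the homotopy
can be run on the system itself. For an arbitrary system, passing to the sum of squares restores the guarantee that no
component is missed.

\end{document}
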